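\documentclass[aps,prd,amsmath,amssymb,nofootinbib,notitlepage]{revtex4-1}

\begin{document}

\title{Polyakov Loop and Gluon Quasiparticles of Constant Mass:\\ a Sharp Mass Window in Yang-Mills Thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the thermodynamics of $SU(3)$ Yang-Mills theory can be carried by gluon quasiparticles in a Polyakov loop background, with a mass that never grows on cooling. We answer analytically, with no ansatz for the mass or for the potential. Gluons of constant mass $M>0$, with a temperature independent potential for the Polyakov line, reproduce exactly the equation of state of both phases, from $T=0$ to $T_m\simeq1.42\,T_c$, if and only if $m_G/4\le M\le M_*$. Here $m_G$ is the lightest glueball mass, and $M_*$ is the minimum of the mass of the standard quasiparticle model, reached at $T_m$. Lattice data give $1.32\le M/T_c\le2.42$. The same bounds hold for a wide class of temperature dependent masses and potentials. For $1.32\le M/T_c\le1.48$ the description extends to the whole range of the data we use, $T\le3.433\,T_c$.
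\end{abstract}

\maketitle

\section{Introduction}

The equation of state of $SU(3)$ Yang-Mills theory is known accurately from the lattice~\cite{Boyd,Borsanyi}. The entropy density has now been measured at the percent level on both sides of the first order transition at $T_c$~\cite{Giusti}. The confined phase is a dilute gas of glueballs, but it is still debated which excitations carry the entropy just above $T_c$.

Quasiparticle models assign this entropy to transverse gluons with a temperature dependent mass~\cite{Gorenstein,Peshier}. The fitted mass rises steeply as $T_c$ is approached from above. One way to avoid this is a phenomenological confinement factor~\cite{Schneider}. Another is to couple the gluons to a background Polyakov line~\cite{Meisinger}. Ruggieri {\it et al.}~\cite{Ruggieri} followed the second route, and concluded from a four-parameter fit above $T_c$ that the mass need not rise. They reproduced the peak of the interaction measure within $2\%$ but not its tail. A second mass ansatz improved the tail and missed the peak by $10\%$.

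Later work has left this conclusion in doubt. Alba {\it et al.}~\cite{Alba} matched the entropy, the pressure and the Polyakov loop above $T_c$ by adjusting three functions of the temperature. Their mass rises again, from about $108$ MeV at $1.4\,T_c$ to $3.7\,T_c$ at the transition. Sasaki and Redlich~\cite{Sasaki} used a constant mass, but found a negative entropy below $T_c$ and replaced the gluons there by glueballs. Islam {\it et al.}~\cite{Islam,Islam2} described both phases by integrating over the Polyakov line, with a mass that jumps at $T_c$ and diverges as $1/T$ below it. Massive extensions of the gauge-fixed theory produce a transition with a constant mass~\cite{Reinosa}, but the mass is made temperature dependent to fit the thermodynamics~\cite{Zhu}. Each of these studies assumes a particular form of the potential. None of them can therefore tell whether a rising mass is required by the data or only by that form.

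In this article we treat the potential as unknown, and determine all the constant masses for which a suitable potential exists. A single constant mass and a single temperature independent potential turn out to be enough to reproduce both phases and the latent heat exactly. For massive gluons this is possible only in a finite window of masses, and we derive both of its edges. To our knowledge, neither the construction nor the window has been obtained before.

We borrow two ideas. Fixing a parameter by the entropy, and the remaining energy by the pressure, goes back to Ref.~\cite{Gorenstein} and was used in Ref.~\cite{Alba}. The argument that turns a monotonic solution into a global minimum is standard in optimization theory~\cite{Topkis,Rochet}.

Section II defines the model and derives the properties of the gluon gas that we need. Section III establishes the mass window and applies it to lattice data. Section IV contains our conclusions.

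\section{The model}

Let $L\in SU(3)$ be the Polyakov line and $\ell={\rm Tr}L/3$. The thermodynamic potential consists of a potential $V$ for $L$ and of the pressure $P$ of the quasiparticles. The equilibrium pressure, which vanishes in the vacuum, is given by the global minimum:
\begin{equation}
\Omega(T,L)=V(T,L)-P(T,M(T),L),\qquad p(T)=-\min_L\Omega(T,L).
\label{model}
\end{equation}

\subsection{The potential for the Polyakov line}

We take $V$ invariant under conjugation and under the center $Z(3)$. It is lower semicontinuous in $L$, and the value $+\infty$ is allowed. Its temperature dependence must be restricted, since otherwise $V=P-p$ would reproduce any pressure. We call a model {\em regular} if
\begin{equation}
M(T),\ V(T,L)\ \ \text{are nondecreasing in }T,\qquad
\frac{M(T)}{T},\ \frac{V(T,L)}{T^4}\ \ \text{are nonincreasing in }T.
\label{regular}
\end{equation}
In a regular model the mass does not rise on cooling and the potential supplies no positive entropy. Neither of them grows faster than its dimension suggests. The two conditions on $V$ imply $V\ge0$.

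The class contains all sums $\sum_{k=0}^4T^kU_k(L)$ with $U_k\ge0$, for instance a Haar measure term normalized to vanish at its minimum. It also contains every temperature independent potential compatible with $p(0)=0$, because such a potential has minimum zero. We do not claim that it contains the potentials of Refs.~\cite{Ruggieri,Alba}.

\subsection{The quasiparticle gas contribution}

With $E=\sqrt{k^2+M^2}$ and $m=M/T$, the pressure of the transverse gluons is~\cite{Meisinger}
\begin{equation}
P=-2T\int\frac{d^3k}{(2\pi)^3}{\rm Tr}_A\ln\left(1-L_Ae^{-E/T}\right)
=\frac{T^4}{\pi^2}\sum_{n\ge1}\frac{\chi_n}{n^4}\,(nm)^2K_2(nm),
\label{P}
\end{equation}
where $L_A$ is the adjoint line and
\begin{equation}
\chi_n={\rm Tr}L_A^n=|{\rm Tr}L^n|^2-1\in[-1,8].
\end{equation}
We define
\begin{equation}
g(z)=z^3K_3(z),\qquad u(z)=-zg'(z)=z^4K_2(z),\qquad h(z)=u(z)/g(z).
\end{equation}
The scaled entropy $F=T^{-3}\partial_TP$ and its derivative $\dot F=T\partial_TF$, both taken at fixed $M$ and $L$, are
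\begin{equation}
F(m,L)=\frac1{\pi^2}\sum_{n\ge1}\frac{\chi_n}{n^4}\,g(nm),\qquad
\dot F(m,L)=\frac1{\pi^2}\sum_{n\ge1}\frac{\chi_n}{n^4}\,u(nm).
\label{F}
\end{equation}
A subscript $0$ on $F$ denotes the ideal gas, $L=1$. Since $\chi_n\le8$, we have $F\le F_0$ and
\begin{equation}
\dot F\le\dot F_0=m^2H(m),\qquad H(m)=\frac8{\pi^2}\sum_{n\ge1}m^2K_2(nm).
\label{H}
\end{equation}

We need four properties of the Bessel functions.

(i) The identity $(z^\nu K_\nu)'=-z^\nu K_{\nu-1}$ shows that $z^\nu K_\nu$ decreases for $\nu>0$. Hence $F_0$ decreases from $F_0(0)=32\pi^2/45$, and $H$ decreases from $H(0)=8/3$.

(ii) For $\nu\ge0$ the ratio $K_\nu/K_{\nu+1}$ is increasing and smaller than one. Indeed, $K_{\nu+1}/K_\nu$ is the average of the increasing function $\cosh[(\nu+1)y]/\cosh\nu y$ with weight $e^{-z\cosh y}\cosh\nu y$, and this weight moves to smaller $y$ as $z$ grows. In particular $h(z)/z$ is increasing.

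(iii) The recurrence relation gives $K_2=K_0+2K_1/z<(1+2/z)K_1$. Therefore $u'=z^3(2K_2-zK_1)<0$ for $z\ge4$. Using $K_3=K_1+4K_2/z$ we also get $h(z)<z^2/(z+2)$.

(iv) The function $m^2H(m)$ increases for $m\le1.8$. Its derivative has the sign of $\sum_n[2K_2(nm)-nmK_1(nm)]$. By (i),
\begin{equation}
\sum_{n\ge2}nmK_1(nm)\le\frac1m\int_m^\infty zK_1\,dz\le\frac1{m^2}\int_m^\infty z^2K_1\,dz=K_2(m).
\end{equation}
The sum is thus at least $K_2(m)-mK_1(m)=K_1\,(K_0/K_1+2/m-m)$. This is positive for $m\le1$. For $1\le m\le1.8$ it is positive by (ii), because $K_0(1)/K_1(1)>0.699>1.8-2/1.8$.

\subsection{The $SU(3)$ case}

Consider first the backgrounds with real $\ell\in[0,1]$,
\begin{equation}
L_t={\rm diag}(e^{i\phi},1,e^{-i\phi}),\qquad t=\cos\phi\in[-\tfrac12,1],\qquad \ell=\frac{1+2t}3.
\end{equation}
For them $\chi_n=4\cos n\phi\,(1+\cos n\phi)$, and we write $F(m,t)$ for $F(m,L_t)$. With $x=e^{-E/T}$, a mode with adjoint eigenvalue $e^{i\theta}$ contributes $\psi(\cos\theta)$ to the real part of the entropy, where
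\begin{equation}
\psi(c)=-\frac12\ln(1+x^2-2xc)+\frac{E}{2T}\left[\frac{1-x^2}{1+x^2-2xc}-1\right].
\end{equation}
This function is increasing and convex on $[-1,1]$. The eight colors give $2\psi(1)+4\psi(t)+2\psi(2t^2-1)$, whose derivative is $4\psi'(t)+8t\,\psi'(2t^2-1)$. The derivative is positive for $t\ge0$. For $-1/2<t<0$ we have $2t^2-1<t$, so it is at least $4(1+2t)\psi'(t)>0$. We conclude that
\begin{equation}
\partial_tF(m,t)>0,\qquad -\tfrac12<t\le1.
\label{mono}
\end{equation}
At $t=-1/2$, that is $\ell=0$, we recover the negative entropy of Ref.~\cite{Sasaki}:
\begin{equation}
F(m,-\tfrac12)=-\frac1{\pi^2}\sum_{n\ge1}\frac{g(nm)-g(3nm)/9}{n^4}<0.
\label{neg}
\end{equation}

Next we ask how many terms of Eq.~\eqref{P} a general background can cancel. Suppose that $\chi_1=0$, so that $\tau={\rm Tr}L$ has unit modulus. From ${\rm Tr}L^2=\tau^2-2\tau^*$ we find
\begin{equation}
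\chi_2=4\,(1-{\rm Re}\,\tau^3)\ge0.
\end{equation}
If $\chi_2$ vanishes too, a center transformation makes $\tau=1$. The characteristic polynomial is then $(\lambda-1)(\lambda^2+1)$, so the eigenvalues are $1,i,-i$, and $\chi_3=0$, $\chi_4=8$. Thus, for every $L\in SU(3)$,
\begin{equation}
\chi_1\ge0\ \Longrightarrow\ \text{the first nonzero }\chi_n\text{ is positive and has }n\le4.
\label{four}
\end{equation}

\section{Analytical results}

\subsection{The mass window}

From now on $p(T)$ is the Yang-Mills pressure, $s=dp/dT$ and $\sigma=s/T^3$. We take $\sigma$ to be continuous and piecewise smooth within each phase. Above $T_c$, the mass $M_s(T)$ of the standard self-consistent quasiparticle model~\cite{Gorenstein} is defined by
\begin{equation}
F_0(M_s/T)=\sigma(T),\qquad\text{so that}\qquad \frac{TM_s'}{M_s}=1-\frac{T\sigma'}{\dot F_0(M_s/T)}.
\label{Ms}
\end{equation}
We use only the following features of the equation of state, which we check against lattice data in Sec.~III~E.

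\begin{itemize}
\item[(a)] Below $T_c$, the ratio $2\pi^2\sigma(T)/g(m_G/T)$ is nondecreasing and tends to $1$ as $T\to0$. This is the ratio of $s$ to the entropy of a Boltzmann gas of the lightest glueball.
\item[(b)] $\sigma(T_c^+)\ge2\sigma(T_c^-)$.
\item[(c)] $M_s$ has a stationary point $T_m>T_c$, and $T^3\sigma'$ is nonincreasing on $(T_c,T_m]$. We set $M_*=M_s(T_m)$.
\item[(d)] $m_G\ge4T_c$, $M_*\le1.8\,T_m$ and $M_*\le7m_G/8$.
\end{itemize}

Our main result has two parts.

{\em Bounds. Every regular model with $M(0)>0$ that reproduces $p(T)$ on $(0,T_m]$ satisfies}
\begin{equation}
\frac{m_G}4\le M(T)\le M_*\qquad\text{for }T\le T_m.
\label{window}
\end{equation}

{\em Existence. For every constant $M$ in this window there is a continuous, center symmetric, temperature independent potential $V=U(L)$ for which Eq.~\eqref{model} reproduces $p(T)$ exactly on $(0,T_m]$.}

The construction also works for $M=0$. The set of admissible constant masses is therefore exactly $\{0\}\cup[m_G/4,M_*]$.

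\subsection{Bounds on the mass}

We start with the upper bound. Let $L_m$ minimize $\Omega$ at $T_m$, put $M_m=M(T_m)$, and take $T<T_m$. We use $L_m$ as a trial background at $T$. Since $V(T,L_m)\le V(T_m,L_m)$,
\begin{equation}
p(T_m)-p(T)\le P(T_m,M_m,L_m)-P(T,M(T),L_m).
\end{equation}
Because $M(T)/T$ does not increase, the coefficient of each $\chi_n$ in Eq.~\eqref{P} increases with $T$. The right-hand side can therefore only grow if we replace every $\chi_n$ by $8$. It grows further if we then replace $M(T)$ by $M_m\ge M(T)$. Hence
\begin{equation}
p(T_m)-p(T)\le P(T_m,M_m,1)-P(T,M_m,1).
\end{equation}
Dividing by $T_m-T$ and letting $T\to T_m$ gives $\sigma(T_m)\le F_0(M_m/T_m)$. This means $M_m\le M_*$, and so $M(T)\le M_*$ for all $T\le T_m$.

For the lower bound, take temperatures $T_j\to0$ with minimizers $L_j$. By compactness we may assume $L_j\to L_0$. Since $p>0$,
\begin{equation}
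0\le V(T_j,L_j)<P(T_j,M(T_j),L_j)=O\big(e^{-M(0)/T_j}\big).
\label{small}
\end{equation}
This has two consequences. First, $P$ is positive along the sequence. The estimate $K_2(nm)\le e^{-(n-1)m}K_2(m)$ shows that the terms with $n\ge2$ are negligible compared with the coefficient of $\chi_1$. Hence $\chi_1(L_0)\ge0$. Second, at any fixed $T$, Eqs.~\eqref{regular} and \eqref{small} give
\begin{equation}
V(T,L_j)\le(T/T_j)^4\,V(T_j,L_j)\to0,
\end{equation}
so $V(T,L_0)=0$ by lower semicontinuity.

Using $L_0$ as a trial background, we obtain $p(T)\ge P(T,M(T),L_0)$. By Eq.~\eqref{four}, the right-hand side is dominated at low temperature by a positive term with $n\le4$. Therefore
\begin{equation}
\liminf_{T\to0}\,T\ln p(T)\ge-4M(0).
\end{equation}
By (a) the left-hand side equals $-m_G$. Thus $M(T)\ge M(0)\ge m_G/4$, which completes the proof of Eq.~\eqref{window}.

The lower bound has a simple meaning. In the vacuum the background can at best cancel the terms with one, two and three gluons. The four-gluon term survives, and it must not exceed the pressure of the lightest glueball.

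\subsection{Construction of the potential}

Let $M$ be constant, and let $T_1$ be the upper end of the temperature range. We fix the background by the entropy,
\begin{equation}
F\big(M/T,\,t(T)\big)=\sigma(T).
\label{entropy}
\end{equation}
By Eqs.~\eqref{mono} and \eqref{neg}, this equation has a unique solution whenever $\sigma\le F_0(M/T)$. We define
\begin{equation}
U(L)=\max_{0\le T'\le T_1}\big[P(T',M,L)-p(T')\big].
\label{U}
\end{equation}
This function is continuous and nonnegative. It depends on $L$ only through the $\chi_n$, so it is invariant under conjugation and under the center. By definition $U(L)-P(T,M,L)\ge-p(T)$ for all $T$ and $L$.

Suppose now that $t(T)$ is strictly increasing. For $L=L_{t(T)}$, the derivative of the bracket in Eq.~\eqref{U} with respect to $T'$ is
\begin{equation}
T'^3\big[F(M/T',t(T))-F(M/T',t(T'))\big].
\end{equation}
By Eq.~\eqref{mono} this is positive for $T'<T$ and negative for $T'>T$. The maximum is therefore attained only at $T'=T$, and
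\begin{equation}
U(L_{t(T)})=P(T,M,L_{t(T)})-p(T).
\label{param}
\end{equation}
Thus $L_{t(T)}$ is a global minimum of $\Omega$ over the whole group, and the minimum equals $-p(T)$.

We may add to $U$ a nonnegative invariant term that vanishes only on the closure of the visited backgrounds and of their center images. The minimum is then unique for $T\ne T_c$, up to conjugation and center transformations. At $T_c$ the two minima $t(T_c^\pm)$ coexist, and the transition is of first order with the correct latent heat.

It remains to show that $t(T)$ exists and increases for $T_1=T_m$. At $T_c$ it jumps upward together with $\sigma$. Within each phase, Eq.~\eqref{entropy} gives $Tt'\,\partial_tF=T\sigma'-\dot F$. We must therefore prove that
\begin{equation}
T\sigma'>\dot F\big(M/T,t(T)\big).
\label{crit}
\end{equation}
In words, the specific heat of the plasma must exceed that of the gluon gas in a frozen background.

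{\em Deconfined phase.} Let $0\le M\le M_*$ and $T_c<T<T_m$. We use in turn (c), Eq.~\eqref{Ms} at $T_m$, property (iv) with (d), and property (i):
\begin{equation}
T^3\sigma'(T)\ge T_m^3\sigma'(T_m)=M_*^2H(M_*/T_m)\ge M^2H(M/T_m)\ge M^2H(M/T).
\label{chain}
\end{equation}
At least one of the last two inequalities is strict. Hence $T\sigma'>\dot F_0(M/T)$, and $F_0(M/T)-\sigma(T)$ decreases. This difference is nonnegative at $T_m$, so it is nonnegative throughout and $t(T)$ exists. Equation~\eqref{crit} now follows from $\dot F\le\dot F_0$. Taking $M=M_*$ also shows that $M_*$ is the minimum of $M_s$ on $(T_c,T_m]$.

{\em Confined phase.} Let $m_G/4\le M\le M_*$, and put $a=m_G/T$. Then $m<a\le4m$ and $a\ge4$. Property (a) gives
\begin{equation}
\sigma\ge\frac{g(a)}{2\pi^2},\qquad T\sigma'\ge h(a)\,\sigma.
\label{glue}
\end{equation}
We first locate $t(T)$. At $t=0$ only the terms with $n=4,8,\dots$ survive, so
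\begin{equation}
F(m,0)=\frac8{\pi^2}\sum_{k\ge1}\frac{g(4km)}{(4k)^4}\le\frac{\zeta(4)}{32\pi^2}\,g(a)<\sigma.
\end{equation}
Since $h(a)>h(m)$, the ratio $\sigma/g(m)$ increases with $T$. From (b) and the bound $\sigma(T_c^+)\le F_0(M/T_c)$ just proved, we find
\begin{equation}
\frac{\sigma}{g(m)}\le\frac{F_0(M/T_c)}{2g(M/T_c)}\le\frac{4\zeta(4)}{\pi^2}<\frac{4.33}{\pi^2}.
\end{equation}
At $t=1/\sqrt2$, on the other hand, $\chi_1=2+2\sqrt2$ and all other $\chi_n$ are at least $-1$. Therefore
\begin{equation}
\frac{F(m,1/\sqrt2)}{g(m)}\ge\frac{2+2\sqrt2-[\zeta(4)-1]}{\pi^2}>\frac{4.74}{\pi^2}.
\end{equation}
Thus $t(T)$ exists and lies in $(0,1/\sqrt2)$. On this interval $\cos2\phi$ and $\cos3\phi$ are negative, so $\chi_2\le0$ and $\chi_3\le0$.

Now let $W(z)=g(z)[h(z)-h(m)]$. It vanishes at $z=m$ and obeys $0\le W(z)\le u(z)$ for $z\ge m$. We drop the nonpositive terms $n=2,3$ and apply (iii) to the rest:
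\begin{equation}
\dot F-h(m)F=\frac1{\pi^2}\sum_{n\ge2}\frac{\chi_n}{n^4}W(nm)\le\frac{8u(a)}{\pi^2}\sum_{n\ge4}\frac1{n^4}<0.06\,\frac{u(a)}{\pi^2}.
\end{equation}
By (ii) and (d), $h(m)/h(a)\le M/m_G\le7/8$. Equation~\eqref{glue} then gives
\begin{equation}
T\sigma'-h(m)\sigma\ge\frac{g(a)}{2\pi^2}\,[h(a)-h(m)]\ge0.0625\,\frac{u(a)}{\pi^2}.
\end{equation}
Since $F=\sigma$, the last two inequalities imply Eq.~\eqref{crit}. This completes the proof of existence.

For $M=0$ we have $\dot F=0$, while $\sigma$ increases and stays below $F_0(0)$. The construction therefore applies as well. This isolated solution escapes the lower bound because, for massless gluons, one background cancels $P$ at all temperatures.

\subsection{The order parameter}

Below $T_c$ the background has $\ell(T)=[1+2t(T)]/3>0$. This is unavoidable, since $\ell=0$ has negative entropy. Center symmetry must instead be restored by an equal mixture of the three center images. Lattice studies of center domains suggest such a picture~\cite{Gattringer}, and Ref.~\cite{Islam} notes that $|\ell|\sim1/3$ is favored in the confined phase.

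The mixture can be selected without changing the equation of state. As in the Weiss approximation, let the state be a probability distribution $\mu$ of the eigenvalues of $L$. Choose any order parameter $\Phi(T)$ with $0\le\Phi(T)\le\ell(T)$ and $\Phi=0$ below $T_c$. Because $\ell(T)$ is strictly increasing, there is a temperature independent function $\Lambda$ with $\Lambda(\ell(T))=\Phi(T)$. For $J>0$ consider the center symmetric functional
\begin{equation}
\Omega[\mu]=\langle U-P\rangle_\mu+J\,\Big|\langle\ell\rangle_\mu^3-\Lambda\big(\langle|\ell|\rangle_\mu\big)^3\Big|^2\ \ge\ -p(T).
\end{equation}
For $T\ne T_c$, equality requires that $\mu$ be supported on the three center images of $L_{t(T)}$ and that $|\langle\ell\rangle_\mu|=\Phi(T)$. It is attained with the weights $(1+2r)/3$, $(1-r)/3$, $(1-r)/3$, where $r=\Phi(T)/\ell(T)$. Below $T_c$ the minimizer is unique and center symmetric. The order parameter is thus accommodated rather than predicted, subject to $\Phi\le\ell$.

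\subsection{Comparison with lattice data}

We use the data of Ref.~\cite{Giusti} and set $T_c=1$. All numbers below follow by elementary arithmetic from the published data and from tabulated Bessel functions. In units of the square root of the string tension, $m_G=3.405$~\cite{Athenodorou} and $T_c=0.646$~\cite{Lucini}. In our units this gives $m_G=5.27$.

For $T\le0.8$, Ref.~\cite{Giusti} uses an ideal glueball gas. Its entropy is a positive sum of terms $g(nm_i/T)$ with $m_i\ge m_G$, so (a) holds because $h$ is increasing. The measured values at $T=0.80$, $0.90$, $0.95$, $0.98$ and $1^-$ are
\begin{equation}
\sigma=0.030(9),\quad0.075(7),\quad0.1419(37),\quad0.198(4),\quad0.2928(38).
\end{equation}
Interpolating $\ln\sigma$ linearly gives $T\sigma'/\sigma>7.3$, whereas $h(a)<5.1$ by (iii). So (a) holds here too, and the margin covers the error of the first point, where the data join the glueball gas. Property (b) holds since $\sigma(1^+)=1.471(16)$.

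Above $T_c$ the data are parametrized in terms of $w=\ln T$ by
\begin{equation}
\sigma=\frac{N(w)}{D(w)}=
\begin{cases}
\dfrac{1.471+312.8\,w+5155\,w^2}{1+141\,w+865.5\,w^2}, & 1\le T\le1.1,\\[3mm]
\dfrac{1.742+64.21\,w+138.2\,w^2}{1+15.08\,w+18.26\,w^2}, & 1.1\le T\le3.433.
\end{cases}
\end{equation}
The branches differ by $2\times10^{-4}$ at $T=1.1$, far below the errors, and we shift the first by this constant. At the junction $T\sigma'$ drops from $10.03$ to $9.81$, as (c) allows. With $Q=N'D-ND'$ we have
\begin{equation}
T^3\sigma'=\frac{e^{2w}Q}{D^2},\qquad
\frac{d}{dw}\big(T^3\sigma'\big)=-\frac{e^{2w}R}{D^3},\qquad R=2QD'-(Q'+2Q)D.
\end{equation}
For the two branches,
\begin{align}
R_1&\simeq10^4\,\big(2.17+50.2\,w+1687\,w^2+64749\,w^3-78956\,w^4\big),\\
R_2&\simeq855.6+2586.9\,w+2029.9\,w^2-1973.1\,w^3-33291\,w^4.
\end{align}
The first polynomial is positive on its interval. The coefficients of the second change sign once, so it has a single positive root, $w\simeq0.522$. Hence $T^3\sigma'$ decreases up to $T\simeq1.69$, where it takes its minimum value $5.887$.

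Solving Eq.~\eqref{Ms} gives the following values:
\begin{center}
\begin{tabular}{c|cccc}
$T$ & $\sigma$ & $M_s$ & $T\sigma'$ & $\dot F_0(M_s/T)$\\ \hline
$1^+$ & 1.471 & 4.10 & 105 & 3.57\\
1.40 & 4.790 & 2.418 & 3.21 & 3.12\\
1.42 & 4.834 & 2.418 & 3.09 & 3.08\\
1.50 & 4.992 & 2.423 & 2.68 & 2.92
\end{tabular}
\end{center}
The last two columns cross at $T_m\simeq1.42<1.69$, so (c) holds. We find $M_*=2.42(3)$, where the error reflects $\delta\sigma\simeq0.04$. Then $M_*/T_m\simeq1.70$ and $M_*/m_G\simeq0.46$, so (d) holds as well. The window is
\begin{equation}
1.32\le M/T_c\le2.42.
\end{equation}

The standard model needs $M_s=4.10$ at the transition, whereas any constant mass in the window suffices once the Polyakov line is included. For $T_c=270$ MeV the window runs from about $355$ to $655$ MeV. It contains both values fitted at $T_c$ in Ref.~\cite{Ruggieri}, $360$ and $500$ MeV. It excludes the constituent value $m_G/2\simeq2.63\,T_c$.

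Equation~\eqref{entropy} also fixes the background at the transition. There $\ell$ jumps from $0.40$ to $0.60$ at the lower edge of the window, and from $0.43$ to $0.70$ at the upper edge. The renormalized loop just above $T_c$ is about $0.4$~\cite{Gupta}, which is compatible with $\Phi\le\ell$.

Finally, the lighter masses allow us to take $T_1=3.433$. For $M\le1.48$, Eq.~\eqref{chain} can be replaced on the whole deconfined range by
\begin{equation}
T^3\sigma'>5.88>\tfrac83M^2\ge M^2H(M/T).
\end{equation}
At the end point $\sigma=6.15$. The bound $H\le8/3$ gives $F_0(m)\ge32\pi^2/45-4m^2/3>6.7$ there, so $\sigma<F_0$. The rest of the proof is unchanged. Any constant mass with $1.32\le M/T_c\le1.48$ therefore reproduces the equation of state of Ref.~\cite{Giusti} on the whole range $0<T\le3.433\,T_c$.

\section{Conclusions}

We have shown that the equation of state of $SU(3)$ Yang-Mills theory does not require a gluon mass that rises near $T_c$. With the temperature independent potential of Eq.~\eqref{U}, gluons of one constant mass carry the entire entropy of both phases. The pressure, the energy density, the interaction measure and the latent heat are then reproduced exactly. This replaces the numerical evidence of Ref.~\cite{Ruggieri} by a derivation and extends it to the confined phase. It also shows that the rising masses of Refs.~\cite{Alba,Islam} follow from the potentials chosen there, and are not imposed by the equation of state.

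The potential is reconstructed from the data, not derived from the Yang-Mills action. Even so, the freedom to choose it does not make every mass possible. A massive regular model must satisfy $m_G/4\le M\le M_*$ below $T_m$, and both edges are attained. At the upper edge the background reaches $L=1$ exactly at $T_m$, where the model joins the standard quasiparticle description.

The upper bound relies on the background only through $\chi_n\le8$, so it also holds when $L$ fluctuates. The lower bound uses Eq.~\eqref{four}, which assumes a background that is sharp up to a center element. We have not determined how it changes when $|\ell|$ fluctuates. Nor have we found the largest constant mass allowed on a range extending beyond $T_m$. Selecting a value inside the window will require observables sensitive to the shape of $U$, such as the interface tension or the Polyakov loop susceptibilities.

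\end{document}
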